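\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[round]{natbib}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\A{\mathcal{A}}
\def\I{\mathcal{I}}
\def\Cov{\operatorname{Cov}}
\def\Var{\operatorname{Var}}
\def\tr{\operatorname{tr}}

\newtheorem{sassumption}{Standing Assumption}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Valid Bayesian Inference for Discrete Intractable Likelihood\\ without Mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When a discrete model has an intractable normalising constant, Bayesian computation often replaces exact simulation with a short Markov chain started at the observed data. The resulting algorithms, of which double Metropolis--Hastings is the best known, have been justified only when this inner chain has time to mix, and that can take exponentially long. This paper shows that mixing is unnecessary. For well-specified exponential families and an inner run of any fixed length, the stationary distribution concentrates on the true parameter at the parametric rate. For small proposal steps it is asymptotically normal, and its credible sets have at least their nominal frequentist coverage with no learning rate to tune. For the Langevin variant, the coverage guarantee holds at a fixed step size. The results cover independent data on countably infinite spaces, and also a single observation of a Markov random field on any bounded-degree graph at any temperature. A second run, with the inner chain doubled in length, yields a consistent estimate of the true sampling covariance. As a by-product, contrastive divergence is shown to be consistent and globally convergent for any number of steps.
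\end{abstract}

\section{Introduction}

Many models for discrete data are exponential families
\begin{align}
p_\theta(x)=\frac{\nu(x)\exp(\theta\cdot T(x))}{Z_\theta},\qquad Z_\theta:=\sum_x\nu(x)\exp(\theta\cdot T(x)),\label{eq:model}
\end{align}
in which $\nu$ and $T$ are easy to evaluate and $Z_\theta$ is not. Ising and Potts models, and graphical models for counts, are standard examples.

\citet{mkbo} sought a general and inexpensive route to Bayesian inference for such models. They set aside methods that simulate from $p_\theta$ with a Markov chain, on the ground that the chain must mix rapidly. In their place they proposed DFD-Bayes, a generalised posterior built on a discrete Fisher divergence. That posterior is cheap to evaluate. However, its spread depends on a tuned scalar weight, it carries no coverage guarantee, and its theory requires independent replicates.

Rapid mixing is indeed unattainable in general, since approximating $Z_\theta$ is NP-hard even for Ising models of bounded degree \citep{slysun,gsv}. Nevertheless, one of the most widely used methods in this area is the double Metropolis--Hastings (DMH) algorithm of \citet{liang}, which runs a short chain from the data and treats its endpoint as an exact sample. When the chain has not mixed, DMH need not target the standard posterior, and it has been unclear whether its output has any statistical meaning.

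This paper shows that it does. For an inner run of any fixed length, and with no assumption on mixing, we prove the following.
\begin{enumerate}
\item The mean drift of the algorithm has a unique zero, which attracts every starting point and is a consistent, asymptotically normal estimator (Theorem~\ref{thm:cd}).
\item The stationary distribution contracts at the parametric rate. For small steps it satisfies a Bernstein--von Mises theorem, and its covariance dominates the sampling covariance of its mean. Stopping the inner chain early therefore makes credible sets conservative (Theorem~\ref{thm:main}).
\item The excess width can be estimated, and so removed, by doubling the inner run once (Theorem~\ref{thm:double}).
\end{enumerate}
These statements hold for a single observation of a Markov random field, including at critical points, under phase coexistence and for spin glasses. One iteration has the same order of cost as one evaluation of the DFD-Bayes loss. Section~\ref{sec:background} reviews earlier work, Section~\ref{sec:method} states the results, and Section~\ref{sec:apps} verifies the assumptions for the model classes studied by \citet{mkbo}. All proofs are in the supplementary material.

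\section{Background}\label{sec:background}

\paragraph{Generalised Bayesian Inference}
Replacing the log-likelihood with a loss that does not involve $Z_\theta$ gives a tractable posterior \citep{mkbo,laplante}. The loss is multiplied by a learning rate, usually chosen by resampling \citep{syring}, and a single scalar cannot in general calibrate several parameters at once. Matrix adjustments for composite likelihoods use simulations from the model \citep{stoehr}. More recent proposals avoid the learning rate by using an estimated covariance, or an empirical likelihood, for the gradient of the loss \citep{frazier,wang}. The guarantee in Theorem~\ref{thm:main} needs neither an adjustment nor replicated data.

\paragraph{Markov Chain-Based Methods}
The exchange algorithm \citep{murray06} targets the standard posterior, using one exact draw from the model per iteration. \citet{liang} and \citet{caimo} replaced this draw with a finite Markov chain run, and \citet{murray04} had earlier used brief runs from the data inside a Langevin sampler. The existing analyses are perturbation bounds, which are informative when the law of the endpoint is close to $p_\theta$ in total variation \citep{everitt,alquier}. The review of \citet{park} accordingly classes DMH as asymptotically inexact. In the regimes studied here that total variation distance can tend to one.

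\paragraph{Contrastive Divergence}
The frequentist counterpart of these algorithms is contrastive divergence \citep{hinton}, whose update is not in general a gradient \citep{sutskever}. \citet{mackay} asked for conditions under which it is a correct, convergent algorithm. For a single update of one site or one block it reduces to a pseudo-likelihood or composite likelihood method \citep{hyvarinen,asuncion}. For general kernels, the strongest results known to us are those of \citet{jiang} and \citet{glaser}. Both assume independent data, a spectral gap condition, and a number of steps that is large in terms of that gap.

\paragraph{Validity without Mixing}
\citet{besag} showed that a chain started at the data gives an exact test of a simple hypothesis, however slowly it mixes. Central limit theorems for pseudo-likelihood scores can also be proved without mixing, by conditional centring \citep{comets,deb}; see also \citet{chatterjee}. We adapt that form of Stein's method. Our starting identity is a one-step case of the equality behind annealed importance sampling \citep{jarzynski,neal}, and our locality estimates are standard for interacting particle systems \citep{liggett}.

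\section{Methodology}\label{sec:method}

Section~\ref{sec:identity} gives the identity on which consistency rests. Section~\ref{sec:posterior} defines the short-run posterior and states the main results. Section~\ref{sec:calib} concerns calibration and efficiency, and Section~\ref{sec:limits} lists what is not proved.

\paragraph{Notation}
The symbol $X$ denotes the whole dataset and $m$ denotes its size. Limits are taken as $m\to\infty$, and the constants $c,C>0$ do not depend on $m$. We write $|\cdot|$ for the Euclidean or operator norm, $\preceq$ for the positive semidefinite order, and $\xi$ for a standard normal vector in $\R^k$. A Markov kernel acts on functions by $Kf(x)=\sum_yK(x,y)f(y)$.

\subsection{A Short-Run Identity}\label{sec:identity}

\begin{sassumption}
The set $\Theta\subset\R^k$ is fixed, compact and convex. The model \eqref{eq:model} is defined on a countable set, with $\nu>0$ and $Z_\theta<\infty$ on $\Theta$. The data satisfy $X\sim p_{\theta_*}$ for a fixed interior point $\theta_*$. The prior density $\pi$ is positive and continuously differentiable on $\Theta$.
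\end{sassumption}

For each $\theta$ let $K_\theta$ be a Markov kernel that leaves $p_\theta$ invariant, representing the entire inner run. Let $Y_\theta\sim K_\theta(X,\cdot)$, and put
\[
F(\theta):=\E[T(X)-T(Y_\theta)\mid X]=T(X)-K_\theta T(X).
\]
If $K_\theta$ produced exact samples, $F$ would be the gradient of the log-likelihood. In general it is the mean update of contrastive divergence.

\begin{proposition}\label{prop:identity}
For every $\theta=\theta_*+\delta\in\Theta$ and every invariant kernel $K_\theta$,
\[
\E\exp\big(\delta\cdot\{T(X)-T(Y_\theta)\}\big)=1 .
\]
If the exponent is integrable, then $\E[\delta\cdot F(\theta)]\le0$, with equality only if the exponent vanishes almost surely.
\end{proposition}

Thus, on average, the update moves towards $\theta_*$ from every point of $\Theta$. The inner chain has to move, but it does not have to converge.

\subsection{The Short-Run Posterior}\label{sec:posterior}

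\begin{definition}[Short-run posterior]
Fix a step size $h>0$ and consider two Markov chains on $\Theta$, with current state $\theta$.
\begin{itemize}
\item \emph{DMH.} Propose $\theta'=\theta+hm^{-1/2}\xi$, and reject if $\theta'\notin\Theta$. Otherwise draw $Y_{\theta'}$ and accept with probability
\[
\min\Big\{1,\ \frac{\pi(\theta')}{\pi(\theta)}\exp\big((\theta'-\theta)\cdot\{T(X)-T(Y_{\theta'})\}\big)\Big\}.
\]
\item \emph{Brief Langevin.} Draw $Y_\theta$ and move to the Euclidean projection onto $\Theta$ of
\[
\theta+\frac{h^2}{2m}\big\{T(X)-T(Y_\theta)+\nabla\log\pi(\theta)\big\}+hm^{-1/2}\xi .
\]
\end{itemize}
The \emph{short-run posterior} $\pi_m$ is the stationary distribution of the chosen chain, given $X$. Its mean and covariance are denoted $\bar\theta$ and $\Sigma$.
\end{definition}

Any fixed proposal covariance is covered by a linear change of parameter. Under either assumption below, $\theta\mapsto K_\theta(X,\cdot)$ is continuous in total variation. Both chains then satisfy Doeblin's condition on the compact set $\Theta$, so $\pi_m$ exists and is unique.

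\begin{assumption}[Independent data]\label{as:A}
The data $X=(X_1,\dots,X_m)$ are independent draws from a fixed exponential family $q_\theta$ with statistic $\tau$, so that $T(X)=\sum_i\tau(X_i)$. The kernel $K_\theta$ applies a fixed kernel $Q_\theta$ to each observation independently, and:
\begin{enumerate}
\item[(i)] $Q_\theta$ is reversible with respect to $q_\theta$ and is positive semidefinite on $L^2(q_\theta)$;
\item[(ii)] for each $\theta\in\Theta$ and $\delta\ne0$, some transition of $Q_\theta$ changes the value of $\delta\cdot\tau$;
\item[(iii)] $Q_\theta(x,y)$ is twice continuously differentiable in $\theta$, and $\E M(X_1)^2<\infty$, where
\[
M(x):=\sum_y\big(1+|\tau(y)|^2\big)\max_{0\le j\le2}\,\sup_{\theta\in\Theta}|\nabla_\theta^jQ_\theta(x,y)| .
\]
\end{enumerate}
\end{assumption}

Condition (i) holds for any number of random-scan Gibbs steps, for any lazy reversible chain, and for an even number of steps of any reversible chain.

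For dependent data, let $P^\theta_s$ be the random-scan Gibbs sampler for $p_\theta$ in continuous time, in which every site is resampled at rate one. Running it for time $t$ means performing a Poisson$(mt)$ number of updates, that is, $t$ sweeps on average. Let $\Cov_v$ denote covariance under $p_{\theta_*}$ given all coordinates other than $v$, and set
\[
\gamma_s:=\frac1m\sum_{v=1}^m\Cov_v\big(P^{\theta_*}_sT\big)(X).
\]

\begin{assumption}[One observation of a Markov random field]\label{as:B}
The coordinates of $X$ take values in countable sets and are indexed by a graph with $m$ vertices and maximum degree at most $\Delta$. The function $\nu$ factorises over the cliques of the graph, and $T(x)=\sum_AT_A(x_A)$ is a sum over cliques with $|T_A|\le B$. The kernel is $K_\theta=P^\theta_t$. The constants $\Delta$, $B$ and $t>0$ are fixed, while the graph, $\nu$ and the $T_A$ may vary arbitrarily with $m$. Finally, $\P(\gamma_0\succeq c_0I)\to1$ for some $c_0>0$.
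\end{assumption}

The matrix $\gamma_0$ is the normalised curvature of the log-pseudo-likelihood, so the last condition is an identifiability requirement. Nothing is assumed about temperature, decay of correlations, translation invariance or the spectral gap.

\begin{definition}\label{def:matrices}
Under Assumption~\ref{as:A}, write $Q=Q_{\theta_*}$ and let
\[
D:=\Cov(\tau,\tau-Q\tau),\qquad D':=\Cov(\tau,\tau-Q^2\tau),
\]
with covariances taken under $q_{\theta_*}$. Under Assumption~\ref{as:B}, let $D_s:=\int_0^s\gamma_{r/2}\,\mathrm dr$, $D:=D_t$ and $D':=D_{2t}$. In both cases put
\[
G:=2D-D',\qquad V:=D^{-1}GD^{-1}.
\]
\end{definition}

The matrix $D'$ is the value of $D$ for an inner run of twice the length. Since $Q(I-Q)$ is a positive operator and $\gamma_s\succeq0$, we have $D\preceq D'$ in both cases. Hence
\begin{align}
G\preceq D\qquad\text{and}\qquad V\preceq D^{-1}.\label{eq:order}
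\end{align}
Under Assumption~\ref{as:B} these matrices are random and need not concentrate, because different datasets may lie in different phases. We therefore call a sequence $U_m$ \emph{asymptotically mixed normal with covariance $V$} if it is tight and, in every subsequential limit of $(U_m,D,G)$, the conditional law of $U$ given $(D,G)$ is $\mathcal N(0,V)$. Under Assumption~\ref{as:A} this is ordinary asymptotic normality.

\begin{theorem}\label{thm:cd}
Suppose Assumption~\ref{as:A} or~\ref{as:B} holds. With probability tending to one, $F$ has exactly one zero $\hat\theta$ in $\Theta$, and
\begin{align}
(\theta-\hat\theta)\cdot F(\theta)\le-cm|\theta-\hat\theta|^2,\qquad|F(\theta)|\le Cm|\theta-\hat\theta|\qquad\text{for all }\theta\in\Theta.\label{eq:monotone}
\end{align}
Moreover, $\sqrt m(\hat\theta-\theta_*)$ is asymptotically mixed normal with covariance $V$.
\end{theorem}

By \eqref{eq:monotone}, a projected contrastive divergence step $\theta\mapsto\theta+\eta F(\theta)/m$ multiplies $|\theta-\hat\theta|^2$ by at most $1-2c\eta+C^2\eta^2$. For small $\eta$ the iteration therefore converges geometrically from every starting point. The next theorem is the main result.

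\begin{theorem}\label{thm:main}
Suppose Assumption~\ref{as:A} or~\ref{as:B} holds. There is $h_0>0$ with the following properties.
\begin{enumerate}
\item[(a)] \emph{Contraction.} For either algorithm and any step sizes $h=h_m\in(0,h_0]$,
\[
\int|\theta-\theta_*|^2\,\pi_m(\mathrm d\theta)=O_P(1/m).
\]
\item[(b)] \emph{Normality.} For DMH with $h_m\to0$, the bounded Lipschitz distance between the law of $\sqrt m(\theta-\hat\theta)$ under $\pi_m$ and $\mathcal N(0,D^{-1})$ tends to zero in probability. So do $\sqrt m(\bar\theta-\hat\theta)$ and $m\Sigma-D^{-1}$.
\item[(c)] \emph{Coverage.} Consider DMH with $h_m\to0$, or brief Langevin with any fixed $h\in(0,h_0]$. Fix $\alpha\in(0,1)$ and a non-zero seminorm $\|\cdot\|$ on $\R^k$. Let $r_m$ be the smallest radius for which $\{\theta:\|\theta-\bar\theta\|\le r_m\}$ has $\pi_m$-probability at least $1-\alpha$. Then
\[
\liminf_{m\to\infty}\P\big(\|\theta_*-\bar\theta\|\le r_m\big)\ge1-\alpha .
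\]
\end{enumerate}
\end{theorem}

Part (c) includes intervals for any linear functional, simultaneous intervals for all coordinates, and ellipsoids of any fixed shape.

\begin{remark}
The step size $h_m$ may decrease arbitrarily slowly. By a diagonal argument, for every $\epsilon>0$, DMH with any sufficiently small fixed $h$ has asymptotic coverage at least $1-\alpha-\epsilon$.
\end{remark}

\begin{remark}
For $n$ observations on $d$ sites, Assumption~\ref{as:B} applies to the disjoint union of the graphs, with $m=nd$. An iteration then costs $O(nd)$ single-site updates on average. The observations may have different graphs and covariates, so regression models are included.
\end{remark}

\subsection{Calibration by Doubling}\label{sec:calib}

In practice, the inner run is often lengthened until the output stops changing. This cannot certify convergence to the standard posterior, since the inner chain may be trapped in one phase. The next result shows that it does certify calibration.

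\begin{theorem}\label{thm:double}
\begin{enumerate}
\item[(a)] Suppose Assumption~\ref{as:B} holds, or that Assumption~\ref{as:A} holds for both $Q_\theta$ and $Q_\theta^2$. Run DMH with $h_m\to0$, once with $K_\theta$ and once with $K_\theta^2$. Let $\Sigma$ and $\Sigma'$ be the two posterior covariances, let $\bar\theta$ be the first posterior mean, and put
\[
\hat V:=\Sigma-\Sigma\big(\Sigma'^{-1}-\Sigma^{-1}\big)\Sigma .
\]
Then $m\hat V-V\to0$ in probability. If also $\P(G\succeq cI)\to1$, which is automatic under Assumption~\ref{as:A}, then $(\bar\theta-\theta_*)^\top\hat V^{-1}(\bar\theta-\theta_*)$ converges in law to $\chi^2_k$.
\item[(b)] In the setting of Assumption~\ref{as:B}, write $G_s=2D_s-D_{2s}$. For every $m$,
\[
\sum_{j=0}^\infty\int_\Theta\E_{\theta_*}\big[\tr(D_{2^jt}-G_{2^jt})\big]\,\pi(\theta_*)\,\mathrm d\theta_*\le C,
\]
where the terms are non-negative and $C$ depends only on $\Delta$, $B$, $\Theta$ and $\pi$.
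\end{enumerate}
\end{theorem}

The excess posterior covariance is $D^{-1}-V=D^{-1}(D-G)D^{-1}$. Part (b) says that the prior average of $\tr(D-G)$ exceeds $\epsilon$ for at most $C/\epsilon$ of the run lengths $t,2t,4t,\dots$. This count does not depend on the size of the graph or on the mixing time.

Mixing matters only for efficiency. Let $\I:=\Cov(T(X))/m$ be the normalised Fisher information.

\begin{proposition}\label{prop:eff}
Suppose that $Q_{\theta_*}$ under Assumption~\ref{as:A}, or $K_{\theta_*}$ under Assumption~\ref{as:B}, has $L^2$ norm at most a fixed $\varrho<1$ on mean-zero functions. Then $D-\E D$ and $G-\E G$ tend to zero in probability, and
\[
(1-\varrho)\I\preceq\E D\preceq\I,\qquad(1-\varrho)\E D\preceq\E G\preceq\E D .
\]
\end{proposition}

If the Gibbs sampler has spectral gap $\lambda$, then $\varrho=e^{-\lambda t}$. So $\lambda^{-1}\log(1/\epsilon)$ sweeps recover a fraction $1-\epsilon$ of the Fisher information, whatever the size of the dataset.

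\subsection{Limitations}\label{sec:limits}

The model must be a well-specified exponential family with a fixed number of parameters. Coverage for DMH is proved only in the small-step limit, and we do not know whether it holds exactly at a fixed step size. The positivity in Assumption~\ref{as:A}(i) cannot be dropped (Appendix~\ref{app:toy}), and non-reversible systematic scans are not covered. The constants can deteriorate at very low temperature. Finally, when the inner chain mixes slowly the short-run posterior can be much wider than the standard posterior, and we do not claim that the two are close.

\section{Applications}\label{sec:apps}

\subsection{Conway--Maxwell--Poisson and Multivariate Count Models}

Consider count vectors $x\in\{0,1,2,\dots\}^d$ with
\[
q_\theta(x)\propto\exp\Big(\sum_i\theta_ix_i-\sum_{i<j}\theta_{i,j}x_ix_j-\sum_i\theta_{0,i}\log(x_i!)\Big),
\]
where $\theta_{i,j}\ge0$ and $\theta_{0,i}>0$ on $\Theta$. The case $d=1$ is the Conway--Maxwell--Poisson model, and fixing $\theta_{0,i}=1$ gives the Poisson graphical model. In one inner step, choose a coordinate and a sign uniformly, propose the corresponding unit move to $y$, and accept it with probability $q_\theta(y)/\{q_\theta(x)+q_\theta(y)\}$. Let $Q_\theta$ consist of any fixed number of such steps.

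One step is an average of conditional expectations over pairs of adjacent states, which gives Assumption~\ref{as:A}(i). Every unit move has positive probability and no non-zero combination of the statistics is constant, which gives (ii). The function $M$ grows polynomially and $q_{\theta_*}$ has moments of all orders, which gives (iii). Theorems~\ref{thm:cd}, \ref{thm:main} and~\ref{thm:double}(a) therefore apply at every interior parameter, however strong the interactions.

\subsection{Ising Model}

Take any graph of bounded degree without isolated vertices, any known signs $\sigma_{uv}\in\{-1,1\}$, and
\[
p_\theta(x)\propto\exp\Big(\theta_1\sum_{uv}\sigma_{uv}x_ux_v+\theta_2\sum_vx_v\Big),\qquad x\in\{-1,1\}^m .
\]
With $s_v=\sum_{u\sim v}\sigma_{uv}x_u$, we have $\Cov_v(T)\succeq c\,(s_v,1)^\top(s_v,1)$. Choose at least $cm$ vertices at mutual distance at least four. Given the spins outside their neighbourhoods, the corresponding $s_v$ are independent, and each takes either sign with probability bounded below. With probability tending to one, a positive fraction of vertices therefore have $s_v\ge1$ and a positive fraction have $s_v\le-1$. This gives $\gamma_0\succeq c_0I$.

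Assumption~\ref{as:B} thus holds for every $\theta_*$ and every $t>0$. This includes low-temperature ferromagnets, spin glasses, and the antiferromagnets for which approximating $Z_\theta$ is NP-hard.

\section{Conclusion}

A Markov chain started at the data does not need to mix in order to support valid inference. Invariance of the inner kernel makes the update point towards the true parameter. Reversibility and positivity make the resulting posterior conservative. The spectral gap affects only how much of the Fisher information is recovered. Short-run algorithms therefore give a general route to inference for discrete intractable likelihood, with a coverage guarantee and at the same order of cost per iteration as DFD-Bayes. Natural next questions are coverage for DMH at a fixed step size, parameters of growing dimension, and single observations with dense interactions.

\newpage
\appendix
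\begin{center}{\Large\bf SUPPLEMENTARY MATERIAL}\end{center}

Appendix~\ref{app:toy} works through a tractable example. Appendix~\ref{app:proofs} derives the results of the main text from one structural lemma, and Appendix~\ref{app:lemma} proves that lemma.

\section{Illustrative Analysis with a Tractable Model}\label{app:toy}

Let the observations be Bernoulli with success probability $p=e^\theta/(1+e^\theta)$, so that $\I=p(1-p)$. If $Q$ has second eigenvalue $\lambda$, then $D=(1-\lambda)\I$, $G=(1-\lambda)^2\I$ and $V=\I^{-1}$.

A kernel that resamples each observation with probability $s$ has $\lambda=1-s$. The limiting posterior variance is then $V/s$, which is conservative. In contrast, for $\Theta\subset(0,\infty)$ a single Metropolis flip has $\lambda=-e^{-\theta}$. It satisfies all of Assumption~\ref{as:A} except positivity, which the proofs of Theorems~\ref{thm:cd} and~\ref{thm:main}(b) do not use. The limiting posterior variance is $pV<V$, so credible intervals under-cover.

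\section{Proofs of Theoretical Results}\label{app:proofs}

Define
\[
W:=m^{-1/2}F(\theta_*),\qquad N_\theta:=m^{-1/2}\{T(Y_\theta)-K_\theta T(X)\}.
\]

\begin{lemma}\label{lem:structure}
Under Assumption~\ref{as:A} or~\ref{as:B} there are constants $c,L>0$ and numbers $\epsilon_m\to0$ such that the following hold with probability tending to one, simultaneously for all $\theta=\theta_*+\delta\in\Theta$:
\begin{enumerate}
\item[(S1)] $cI\preceq D\preceq LI$, \ $|\nabla F(\theta_*)+mD|\le\epsilon_mm$, \ $|\nabla F(\theta)|\le Lm$ and $|\nabla^2F(\theta)|\le Lm$;
\item[(S2)] $\delta\cdot F(\theta)\le-cm|\delta|^2+|\delta|\,|F(\theta_*)|$;
\item[(S3)] $\E[|N_\theta|^2\mid X]\le L$, and $\E[|N_\theta-N_{\theta_*}|^2\mid X]\le L|\delta|$ for some coupling.
\end{enumerate}
In addition:
\begin{enumerate}
\item[(S4)] $G$ is bounded, and $W$ is asymptotically mixed normal with covariance $G$.
\end{enumerate}
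\end{lemma}

We also use the inequality of \citet{anderson}: if $U$ is a centred Gaussian vector and $S$ is a symmetric convex set, then $\P(U+b\in S)\le\P(U\in S)$ for every $b$. The same then holds for any random $b$ independent of $U$.

\subsection{Proof of Proposition~\ref{prop:identity}}

The normalising constants cancel, so the expectation equals
\[
\sum_{x,y}p_{\theta_*}(x)K_\theta(x,y)\frac{p_\theta(x)p_{\theta_*}(y)}{p_{\theta_*}(x)p_\theta(y)}=\sum_y\frac{p_{\theta_*}(y)}{p_\theta(y)}\sum_xp_\theta(x)K_\theta(x,y)=1 .
\]
The second claim is Jensen's inequality together with its equality case. \qed

\subsection{Proof of Theorem~\ref{thm:cd}}

Work on the event in Lemma~\ref{lem:structure}. By (S1) there is a fixed ball about $\theta_*$, contained in $\Theta$, on which the symmetric part of $\nabla F$ is at most $-cmI/2$. Since $F(\theta_*)=O_P(\sqrt m)$, (S2) shows that $F$ points strictly inwards on the boundary of this ball with probability tending to one. Brouwer's theorem then gives a zero $\hat\theta$ inside it, and (S2) gives $|\hat\theta-\theta_*|\le|W|/(c\sqrt m)$.

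Inside the ball, the first inequality in \eqref{eq:monotone} follows from the bound on $\nabla F$. Outside it, (S2) and $|F|=O_P(m)$ give
\[
(\theta-\hat\theta)\cdot F(\theta)\le-cm|\theta-\theta_*|^2+O_P(\sqrt m)
\]
uniformly, which is enough after reducing $c$. Uniqueness follows, and the second inequality is immediate from (S1). Finally, Taylor's theorem and (S1) give
\begin{align}
\sqrt m(\hat\theta-\theta_*)=D^{-1}W+o_P(1),\label{eq:linear}
\end{align}
and (S4) completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

Since $W$ is tight, it suffices to study $\pi_m$ along an arbitrary deterministic sequence of datasets that satisfy (S1)--(S3) and $|W|\le R$. Constants written $C_R$ may depend on $R$. The other constants, and in particular $h_0\le1$, do not.

Use the coordinate $u=\sqrt m(\theta-\theta_*)$, and let $\rho_m$ be the law of $u$ under $\pi_m$. The state space $\mathcal U=\sqrt m(\Theta-\theta_*)$ is convex. For fixed $r,r'>0$, it contains the ball of radius $r\sqrt m$ about the origin and lies in the ball of radius $r'\sqrt m$. Put $f(u)=m^{-1/2}F(\theta)$ and $N_u=N_\theta$. Then $f$ is $L$-Lipschitz, $f(0)=W$, and
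\begin{align}
u\cdot f(u)\le-c|u|^2+R|u|,\qquad|f(u)-W+Du|\le\epsilon_m|u|+L|u|^2/\sqrt m .\label{eq:f}
\end{align}

\paragraph{Step 1: inward drift of DMH.}
Let $\psi(z)=\min(1,e^z)$. The proposal $u'=u+h\xi$ is accepted with probability
\begin{align}
a(u,\xi)=1_{\mathcal U}(u')\,\E\Big[\psi\Big(h\xi\cdot\{f(u')-N_{u'}\}+O(h|\xi|/\sqrt m)\Big)\,\Big|\,\xi\Big],\label{eq:accept}
\end{align}
where the error term is the log prior ratio. Put $g(\xi)=1_{\mathcal U}(u+h\xi)\,\psi(h\xi\cdot f(u))$. Since $\psi$ is $1$-Lipschitz, (S3) gives
\begin{align}
|a(u,\xi)-g(\xi)|\le Ch(1+|\xi|^2).\label{eq:ag}
\end{align}

Let $s_0=\max\{r'/r,(2L+c+2)/c\}$, suppose $|u|\ge\max(2R/c,s_0+1)$, and set $e=-u/|u|$. By \eqref{eq:f} and the Lipschitz bound, $e\cdot f(u)\ge c|u|/2$ and $|f(u)|\le(L+c/2)|u|$. Write $\xi=\zeta+se$ with $\zeta\perp e$. By symmetry,
\begin{align}
\E[g(\xi)\,e\cdot\xi]=\E\big[s1_{s>0}\{g(\zeta+se)-g(\zeta-se)\}\big].\label{eq:pair}
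\end{align}

We first show that the braces are non-negative when $s>0$ and $h|\xi|\le\kappa|u|$, where $\kappa=\min(1/2,r/r')$. The factor $\psi$ is non-decreasing in the direction $e$, so only the indicator needs attention. Suppose $w=u+h(\zeta-se)\in\mathcal U$, and let $\lambda=2hs/|u|\le1$. Then
\[
u+h(\zeta+se)=(1-\lambda)w+\lambda(w-u),
\]
and this lies in $\mathcal U$ because $|w-u|=h|\xi|\le r\sqrt m$. The remaining region $h|\xi|>\kappa|u|$ contributes at least $-h\E|\xi|^2/(\kappa|u|)\ge-Ch$ to \eqref{eq:pair}.

Next suppose $|\zeta|\le1$ and $s\in[s_0,s_0+1]$. With $\lambda=hs/|u|\le1$,
\[
u+h(\zeta+se)=(1-\lambda)u+\lambda|u|\zeta/s\in\mathcal U .
\]
The choice of $s_0$ also gives $(\zeta+se)\cdot f(u)\ge|u|$ and $(\zeta-se)\cdot f(u)\le-|u|$. So the braces are at least $1-e^{-h|u|}$ on this region, which has fixed positive probability. Together with \eqref{eq:ag}, this yields
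\[
\E[a(u,\xi)\,e\cdot\xi]\ge c_1\min(1,h|u|)-Ch .
\]
Hence there are $h_0$, not depending on $R$, and $R_1=R_1(R)$ such that the left side is at least $h$ whenever $h\le h_0$ and $|u|\ge R_1$.

\paragraph{Step 2: moments of DMH.}
For $|u|\le R_1$ and large $m$, a proposal leaves $\mathcal U$ only if $h|\xi|\ge1$. So \eqref{eq:ag} gives $|\E[a\xi]|=|\E[(a-1)\xi]|\le C_Rh$. For all $u$,
\[
|u+h\xi|^4-|u|^4\le4h|u|^2\,u\cdot\xi+Ch^2(1+|u|^2)(1+|\xi|^4).
\]
Combining these bounds with Step 1, the expected one-step change in $|u|^4$ is at most $h^2(C_R-|u|^3)$ throughout $\mathcal U$. The set $\mathcal U$ is bounded, so this change integrates to zero under $\rho_m$. Therefore
\begin{align}
\int|u|^3\,\mathrm d\rho_m\le C_R,\label{eq:third}
\end{align}
which proves (a) for DMH.

\paragraph{Step 3: the limit of DMH.}
Let $h=h_m\to0$. Pass to a subsequence along which $W$ and $D$ converge and $\rho_m$ converges weakly to some $\rho$. We use $\psi(z)=1+\min(z,0)+O(z^2)$ together with \eqref{eq:f}, \eqref{eq:accept} and the coupling in (S3). Uniformly for bounded $u$,
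\[
a(u,\xi)=1+h\,\E\big[\min\{\xi\cdot(W-Du-N_0),0\}\mid\xi\big]+o(h)(1+|\xi|^4).
\]
Here $N_0$ is $N_u$ at $u=0$, which is centred and independent of $\xi$. Since $\E[\xi\min(\xi\cdot b,0)]=b/2$ for every $b\in\R^k$,
\[
\E[a\xi]=\tfrac h2(W-Du)+o(h),\qquad\E[a\xi\xi^\top]=I+o(1).
\]
For smooth compactly supported $\phi$, it follows that
\[
h^{-2}\,\E\big[a(u,\xi)\{\phi(u+h\xi)-\phi(u)\}\big]\longrightarrow\tfrac12\big\{\tr\nabla^2\phi(u)+(W-Du)\cdot\nabla\phi(u)\big\}.
\]
The convergence is uniform on $\mathcal U$, because at distance more than one from the support of $\phi$ the left side is at most $Ch^{-2}\P(h|\xi|>1)$. By stationarity, the right side integrates to zero under $\rho$.

By \eqref{eq:third} and a smooth cut-off, this identity extends to $\phi(u)=e^{i\eta\cdot u}$. The characteristic function of $\rho$ therefore solves
\[
(D\eta)\cdot\nabla\hat\rho(\eta)=(i\eta\cdot W-|\eta|^2)\,\hat\rho(\eta).
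\]
Integrating along $s\mapsto e^{-sD}\eta$ and using $\hat\rho(0)=1$ gives
\[
\hat\rho(\eta)=\exp\big(i\eta\cdot D^{-1}W-\tfrac12\eta\cdot D^{-1}\eta\big).
\]
Thus $\rho=\mathcal N(D^{-1}W,D^{-1})$. The first two moments converge by \eqref{eq:third}. With \eqref{eq:linear}, this proves (b).

\paragraph{Step 4: brief Langevin.}
The update is the projection onto $\mathcal U$ of
\[
u+\tfrac{h^2}2\big\{f(u)-N_u+O(m^{-1/2})\big\}+h\xi .
\]
Projection does not increase the norm, since $0\in\mathcal U$. After reducing $h_0$, \eqref{eq:f} and (S3) show that the next state has second moment at most $(1-ch^2/2)|u|^2+C_Rh^2$. Hence $\int|u|^2\,\mathrm d\rho_m\le C_R$, which completes (a).

Now fix $h$, and assume also that $h_0^2L\le1$. Pass to a subsequence along which $W$ and $D$ converge, $\rho_m$ converges to $\rho$, and $N_0$ converges in law to some $N$. This $N$ is centred and has finite variance. By \eqref{eq:f} and (S3), the transition kernels converge in bounded Lipschitz distance, uniformly for bounded $u$, to the kernel of the autoregression
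\[
u\mapsto Hu+\tfrac{h^2}2(W-N)+h\xi,\qquad H:=I-\tfrac{h^2}2D .
\]
So $\rho$ is invariant for this autoregression. Since $|H|<1$, it is the law of
\[
D^{-1}W+\sum_{j\ge0}H^jh\xi_j-\tfrac{h^2}2\sum_{j\ge0}H^jN^{(j)},
\]
where the $\xi_j$ and $N^{(j)}$ are independent copies of $\xi$ and $N$. The first sum is Gaussian with covariance
\[
h^2(I-H^2)^{-1}=(D-h^2D^2/4)^{-1}\succeq D^{-1}.
\]
Thus $\rho$ is the convolution of $\mathcal N(D^{-1}W,D^{-1})$ with a centred distribution. The mean of $\rho_m$ converges by the second moment bound.

\paragraph{Step 5: coverage.}
For both algorithms in (c), we have shown that $\sqrt m(\bar\theta-\theta_*)=D^{-1}W+o_P(1)$. We have also shown that every subsequential limit of the law of $\sqrt m(\theta-\bar\theta)$ is a convolution of $\mathcal N(0,D^{-1})$ with some distribution.

Let $z_\beta(D)$ be the $(1-\beta)$-quantile of $\|D^{-1/2}\xi\|$. It is continuous in $D$ and strictly decreasing in $\beta$. Fix $\alpha<\alpha'<\beta<1$. By Anderson's inequality, each such limit gives mass at most $1-\alpha'<1-\alpha$ to the closed set $\{\|u\|\le z_{\alpha'}(D)\}$. By the portmanteau theorem, it follows that
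\[
\P\big(\sqrt m\,r_m\ge z_\beta(D)\big)\to1 .
\]
Now take any subsequence along which $(W,D,G)$ converges in law. By (S4), the lower limit of the coverage probability along it is at least
\[
\P\big(\|V^{1/2}\xi\|<z_\beta(D)\big)\ \ge\ \P\big(\|D^{-1/2}\xi\|<z_\beta(D)\big)=1-\beta ,
\]
where $\xi$ is independent of the limiting $(D,G)$. The inequality is Anderson's, applied using \eqref{eq:order}. Letting $\beta\downarrow\alpha$ proves (c). \qed

\subsection{Proofs of Theorem~\ref{thm:double} and Proposition~\ref{prop:eff}}

By Theorem~\ref{thm:main}(b), $m\Sigma-D^{-1}$ and $m\Sigma'-D'^{-1}$ tend to zero in probability. Hence
\[
m\hat V=2D^{-1}-D^{-1}D'D^{-1}+o_P(1)=V+o_P(1).
\]
The $\chi^2$ limit then follows from Theorems~\ref{thm:cd} and~\ref{thm:main}(b). Under Assumption~\ref{as:A}, $G=\Cov(\tau-Q\tau)$, which is non-singular because $D$ is. This proves Theorem~\ref{thm:double}(a).

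In the setting of Assumption~\ref{as:B}, write $P_s=P_s^{\theta_*}$. The integration by parts formula \eqref{eq:ibp} below and reversibility give $\E\gamma_{r/2}=-\frac{\mathrm d}{\mathrm dr}\Cov(T,P_rT)/m$. Therefore
\begin{align}
\E D_s=\Cov(T,T-P_sT)/m\preceq\I .\label{eq:ED}
\end{align}
Since $D_s-G_s=D_{2s}-D_s\succeq0$, the series in Theorem~\ref{thm:double}(b) telescopes and is at most $\int\tr\I\;\pi(\theta_*)\,\mathrm d\theta_*$. Now $\I_{ii}$ is the derivative of $\E_\theta T_i/m$ with respect to $\theta_i$, and $|T|\le2^\Delta Bm$. Integrating first over $\theta_i$ bounds each $\int_\Theta\I_{ii}$ by a constant, which proves (b).

For Proposition~\ref{prop:eff} under Assumption~\ref{as:B}, write $K=K_{\theta_*}$. By \eqref{eq:ED},
\[
\E D=\Cov(T,(I-K)T)/m,\qquad\E G=\Cov(T,(I-K)^2T)/m .
\]
The stated inequalities follow from $0\le K\le\varrho$ on mean-zero functions. The entries of $D$ and $G$ change by $O(1/m)$ when one coordinate changes (Appendix~\ref{app:mrf}), so the Poincar\'e inequality bounds their variances by $O(1/m)$. Under Assumption~\ref{as:A} the matrices are deterministic, and the same spectral argument applies to $Q$. \qed

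\section{Proof of Lemma~\ref{lem:structure}}\label{app:lemma}

\subsection{A Reduction}

Given (S1) and (S4), property (S2) follows from this pointwise statement.
\begin{enumerate}
\item[(S2$'$)] For each $\epsilon>0$ there is $c_\epsilon>0$ such that $\P\big(\delta\cdot F(\theta_*+\delta)\le-c_\epsilon m\big)\to1$ for every fixed $\delta$ with $|\delta|\ge\epsilon$ and $\theta_*+\delta\in\Theta$.
\end{enumerate}
Indeed, for $|\delta|\le\epsilon$ with $\epsilon$ a small constant, (S2) follows from (S1) by Taylor's theorem. For $|\delta|\ge\epsilon$, the map $\delta\mapsto\delta\cdot F(\theta_*+\delta)/m$ is Lipschitz with a bounded constant, with probability tending to one. So (S2$'$) on a fixed finite net gives the bound $-c_\epsilon m/2$ uniformly. This implies (S2), because $\Theta$ is bounded.

\subsection{Independent Data}

Here $F(\theta)=\sum_i\{\tau(X_i)-Q_\theta\tau(X_i)\}$. By (iii), the first two derivatives of $F$ are bounded by $C\sum_iM(X_i)$, which is at most $Lm$ with probability tending to one.

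Invariance gives $\E_\theta[\tau-Q_\theta\tau]=0$ for all $\theta$. We may differentiate this identity at $\theta_*$, since $M$ is square integrable and $\tau$ has an exponential moment at an interior parameter. The result is $\E[\nabla_\theta Q_\theta\tau]=D$ at $\theta_*$, so $\nabla F(\theta_*)/m\to-D$ by the law of large numbers. By reversibility, $D$ is symmetric and
\[
\delta\cdot D\delta=\tfrac12\sum_{x,y}q_{\theta_*}(x)Q(x,y)\{\delta\cdot\tau(x)-\delta\cdot\tau(y)\}^2,
\]
which is positive for $\delta\ne0$ by (ii). This proves (S1). Property (S4) is the central limit theorem, since $\Cov(\tau-Q\tau)=2D-D'=G$.

The function $\delta\mapsto\delta\cdot\E[\tau-Q_{\theta_*+\delta}\tau]$ is continuous. It is strictly negative for $\delta\ne0$, by (ii) and Proposition~\ref{prop:identity} applied to one observation. Compactness and the law of large numbers give (S2$'$).

For (S3), conditional independence gives $\E[|N_\theta|^2\mid X]\le m^{-1}\sum_iM(X_i)$. Couple the $i$-th components of $Y_\theta$ and $Y_{\theta_*}$ maximally, independently over $i$. Their values of $\tau$ then have mean squared difference at most
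\[
2\sum_y|\tau(y)|^2\,|Q_\theta-Q_{\theta_*}|(X_i,y)\le2M(X_i)|\delta| .
\]
Summing the conditional variances gives the second bound. \qed

\subsection{One Observation of a Markov Random Field}\label{app:mrf}

Let $\mathsf E_v^\theta$ and $\Cov_v^\theta$ denote expectation and covariance under $p_\theta$ given all coordinates other than $v$. The corresponding conditional law depends only on the neighbours of $v$. Put
\[
\A_\theta=\sum_v(\mathsf E_v^\theta-I),\qquad P_s^\theta=e^{s\A_\theta},\qquad\Gamma_\theta(f,g)=\sum_v\Cov^\theta_v(f,g).
\]
The index $\theta$ is omitted when $\theta=\theta_*$. Let $\partial_v^yf(x)$ be the change in $f(x)$ when $x_v$ is replaced by $y$. Constants are uniform in $m$, in the site, in $\theta\in\Theta$ and in times $s\le2t$. Statements about vector-valued functions are read entrywise.

\paragraph{Step 1: local sums.}
Call a function $\phi$ \emph{local at $v$} if $|\phi|\le C$ and, for every $b>0$,
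\[
|\phi(x)-\phi(x')|\le C_be^{-br}\quad\text{whenever $x$ and $x'$ agree within distance $r$ of $v$.}
\]
A \emph{local sum} is a function $f=\sum_vf_v$ with each $f_v$ local at $v$. The statistic $T$ is a local sum. We claim that if $f$ and $g$ are local sums, then $\partial_u^yf$ is local at $u$, uniformly in $y$, and that $\A_\theta f$, $\Gamma_\theta(f,g)$ and $P^\theta_sf$ are local sums.

For the first claim, note that $|\partial_u^yf_v|\le C_be^{-b\operatorname{dist}(u,v)}$. If $x$ and $x'$ agree within distance $r$ of $u$, then each term with $\operatorname{dist}(u,v)\le r/2$ differs between $x$ and $x'$ by at most $C_be^{-br/2}$, and the remaining terms are small by the previous bound. These estimates can be summed over $v$, because a ball of radius $r$ has at most $(\Delta+1)^r$ vertices and $b$ is arbitrary. Now $\mathsf E_u^\theta f-f$ is a mean of $\partial_u^yf$ over $y$, and $\Cov_u^\theta(f,g)$ is a covariance of $\partial_u^yf$ and $\partial_u^yg$. Both are therefore local at $u$.

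For $P_s^\theta f_v$, run the chain from $x$ and from $x'$ with the same clocks, making the same update whenever the neighbours agree. Suppose $x$ and $x'$ agree within distance $r$ of $v$. A disagreement can reach the ball of radius $r/2$ about $v$ only if clocks ring in order along a path of $\ell=\lfloor r/2\rfloor$ distinct sites ending in that ball. By time $s$ this has probability at most $(\Delta+1)^rs^\ell/\ell!$, which decays faster than any exponential in $r$. So $P_s^\theta f_v$ is local at $v$.

In particular, a local sum is $O(m)$, and it changes by $O(1)$ when one coordinate changes.

\paragraph{Step 2: derivatives and noise.}
For a fixed bounded $f$ we have $\nabla_\theta\mathsf E_v^\theta f=\Cov_v^\theta(f,T)$. Duhamel's formula gives
\begin{align}
\nabla_\theta P_s^\theta f=\int_0^sP_r^\theta\,\Gamma_\theta(P^\theta_{s-r}f,T)\,\mathrm dr,\label{eq:duhamel}
\end{align}
which is a local sum whenever $f$ is. Differentiating once more produces terms of the same kind, together with a sum of $m$ bounded conditional third cumulants. Hence $\nabla F$ and $\nabla^2F$ are $O(m)$ on $\Theta$, for every dataset.

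Let $Y^\theta(s)$ be the chain started at $X$. The martingale $s\mapsto(P^\theta_{t-s}T)(Y^\theta(s))$ has bounded jumps at total rate $m$, and its increment over $[0,t]$ is $\sqrt mN_\theta$. So $\E[|N_\theta|^2\mid X]\le C$.

Now run $Y^\theta$ and $Y^{\theta_*}$ with the same clocks, coupling each update maximally. When the neighbours agree, an update disagrees with probability $O(|\delta|)$. By Gr\"onwall's inequality, each site therefore disagrees at any given time $s\le t$ with probability $O(|\delta|)$. When site $v$ is updated, to $y$ and $y_*$ respectively, the difference of the two martingales jumps by
\[
\partial_v^yP^\theta_{t-s}T(Y^\theta)-\partial_v^{y_*}P_{t-s}T(Y^{\theta_*}).
\]
This jump is bounded. Its mean absolute value is $O(|\delta|)$, for three reasons:
\begin{itemize}
\item $\P(y\ne y_*)=O(|\delta|)$;
\item $\partial_v^y(P^\theta_{t-s}T-P_{t-s}T)=O(|\delta|)$, by \eqref{eq:duhamel};
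\item $\partial_v^yP_{t-s}T$ is local at $v$, and a disagreement occurs within distance $r$ of $v$ with probability $O((\Delta+1)^r|\delta|)$.
\end{itemize}
Summing the squared jumps gives $\E[|N_\theta-N_{\theta_*}|^2\mid X]\le C|\delta|$, which proves (S3).

\paragraph{Step 3: the matrix $D$.}
In this step and the next, $\theta=\theta_*$. For bounded $w$ and $f$,
\begin{align}
\E[w\,\A f]=-\E\,\Gamma(w,f).\label{eq:ibp}
\end{align}
Write $T_s=P_sT$ and $\gamma(f,g)=\Gamma(f,g)/m$, so that $\gamma_s=\gamma(T_s,T_s)$. Call $w$ \emph{slow} if $|w|\le C$ and $|\partial_v^yw|\le C/m$ for all $v$ and $y$. By Step 1, $\gamma(f,g)$ is slow when $f$ and $g$ are local sums. In particular, $D$ and $G$ are slow. The spectral theorem and \eqref{eq:ibp} give, for slow $w$ and a local sum $f$,
\begin{align}
\E(P_sw-w)^2\le s\,\E\,\Gamma(w,w)=O(1/m),\qquad\E(\A f)^2=-\E\,\Gamma(\A f,f)=O(m).\label{eq:slow}
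\end{align}

Let $w$ be slow and let $f,g$ be local sums. Then
\[
\Cov_v(w\A f,g)=w\Cov_v(\A f,g)+O\big((1+|\A f|)/m\big).
\]
Summing over $v$ and using \eqref{eq:ibp} and \eqref{eq:slow},
\[
\E[w\,\Gamma(\A f,g)]=-\E[w\,(\A f)(\A g)]+O(\sqrt m).
\]
The main term on the right is symmetric in $f$ and $g$. Subtract the same identity with $f$ and $g$ exchanged, and choose the slow function $w=\gamma(\A f,g)-\gamma(f,\A g)$. This gives $\E w^2=O(m^{-1/2})$.

The derivative of $r\mapsto\gamma(T_{a+r},T_{b-r})$ has entries of exactly this form. Integrating it, we obtain, uniformly for $a,b\in[0,t]$,
\begin{align}
\big\|\gamma(T_a,T_b)-\gamma_{(a+b)/2}\big\|_{L^2}=O(m^{-1/4}).\label{eq:midpoint}
\end{align}
By \eqref{eq:duhamel}, \eqref{eq:slow} and \eqref{eq:midpoint},
\[
-\nabla F(\theta_*)/m=\int_0^tP_r\,\gamma(T_{t-r},T)\,\mathrm dr=\int_0^t\gamma_{s/2}\,\mathrm ds+o_P(1)=D+o_P(1).
\]
Finally, $s\mapsto\gamma_s$ is Lipschitz with a bounded constant, because $\A T_s$ is a local sum. On the event $\gamma_0\succeq c_0I$ we therefore have $\gamma_s\succeq c_0I/2$ on a fixed initial interval, and $\gamma_s\succeq0$ always. Hence $D\succeq cI$, which completes (S1).

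\paragraph{Step 4: the central limit theorem.}
Let $g=\int_0^tT_s\,\mathrm ds$, a local sum. Then $W=m^{-1/2}(T-T_t)=-m^{-1/2}\A g$. So $\E|W|^2=O(1)$ by \eqref{eq:slow}, and $\partial_v^yW=O(m^{-1/2})$.

Take $\eta\in\R^k$ and a bounded Lipschitz function $\phi$, and put $w=e^{i\eta\cdot W}\phi(D,G)$. Since $D$ and $G$ are slow,
\[
\partial_v^yw=iw\,\eta\cdot\partial_v^yW+O(1/m).
\]
By \eqref{eq:ibp},
\[
\E[Ww]=m^{-1/2}\,\E\,\Gamma(g,w)=i\,\E\big[w\,\gamma(g,T-T_t)\big]\eta+O(m^{-1/2}).
\]
By \eqref{eq:midpoint},
\[
\gamma(g,T-T_t)=\int_0^t\big(\gamma_{s/2}-\gamma_{(t+s)/2}\big)\,\mathrm ds+o_{L^2}(1)=G+o_{L^2}(1).
\]
The sequence $W$ is uniformly integrable. Every subsequential limit of $(W,D,G)$ therefore satisfies
\[
\E[We^{i\eta\cdot W}\mid D,G]=iG\eta\,\E[e^{i\eta\cdot W}\mid D,G]
\]
almost surely, first for rational $\eta$ and then for all $\eta$ by continuity. So the conditional characteristic function $\chi$ of $W$ solves $\nabla\chi(\eta)=-G\eta\,\chi(\eta)$, and hence equals $\exp(-\eta\cdot G\eta/2)$. This proves (S4).

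\paragraph{Step 5: distant parameters.}
Fix $\theta=\theta_*+\delta$ with $\delta\ne0$, and condition on the clocks of the inner run. Let $J$ be the set of sites whose clock rings by time $t$ and does so before the clock of any neighbour. Then $J$ is an independent set. The first update at a site of $J$ commutes with every earlier update. The conditional kernel of the run therefore factorises as $\mathsf E_JK'$, where $\mathsf E_J$ is the conditional expectation under $p_\theta$ given $x_{J^c}$, and $K'$ leaves $p_\theta$ invariant.

Let $\ell=p_{\theta_*}/p_\theta$, which is proportional to $e^{-\delta\cdot T}$. For $s>0$ define the event
\[
\mathcal E=\Big\{\sum_{v\in J}\Var_v(\delta\cdot T)(X)\ge s\Big\},
\]
where $\Var_v$ is taken under $p_{\theta_*}$. This event depends on $X$ only through $X_{J^c}$. The operator $\mathsf E_J$ is self-adjoint in $L^2(p_\theta)$, and $K'\sqrt\ell$ has norm at most one in that space. By the Cauchy--Schwarz inequality,
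\[
\E\big[1_{\mathcal E}\,e^{\delta\cdot\{T(X)-T(Y_\theta)\}/2}\,\big|\,\text{clocks}\big]
=\E_\theta\big[1_{\mathcal E}\sqrt\ell\;\mathsf E_JK'\sqrt\ell\,\big]
\le\E_\theta\big[1_{\mathcal E}\,(\mathsf E_J\sqrt\ell)^2\big]^{1/2}.
\]

Given $x_{J^c}$, the sites of $J$ are independent under both $p_\theta$ and $p_{\theta_*}$. Hence
\[
(\mathsf E_J\sqrt\ell)^2=(\mathsf E_J\ell)\prod_{v\in J}b_v^2,
\]
where $b_v$ is the Hellinger affinity between the two conditional laws at $v$. Let $\Lambda_v$ be the conditional cumulant generating function of $\delta\cdot T$ at $v$ under $p_{\theta_*}$. Then $\log b_v=\Lambda_v(1/2)-\Lambda_v(1)/2$. Since $\delta\cdot T$ has bounded oscillation in $x_v$, we have $\Lambda_v''\ge c\Var_v(\delta\cdot T)$ on $[0,1]$, and so $b_v\le\exp(-c_2\Var_v(\delta\cdot T))$. Because $\E_\theta\mathsf E_J\ell=1$, the expectation above is at most $e^{-c_2s}$. Markov's inequality now gives
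\begin{align}
\P\big(\mathcal E\text{ holds and }\delta\cdot\{T(X)-T(Y_\theta)\}>-c_2s\big)\le e^{-c_2s/2}.\label{eq:far}
\end{align}

The set $J$ is independent of $X$. Each site belongs to it with probability at least $\beta=(1-e^{-(\Delta+1)t})/(\Delta+1)$, and these events are independent for sites at distance greater than two. On the event $\gamma_0\succeq c_0I$ we have $\sum_v\Var_v(\delta\cdot T)\ge c_0m|\delta|^2$, and the summands are bounded. With $s=\beta c_0m|\delta|^2/2$, Chebyshev's inequality therefore gives $\P(\mathcal E)\to1$.

By (S3), $T(X)-T(Y_\theta)=F(\theta)+O_P(\sqrt m)$. So \eqref{eq:far} implies that $\delta\cdot F(\theta)\le-c\,m|\delta|^2$ with probability tending to one, where $c$ does not depend on $\delta$. This is (S2$'$), and the proof of Lemma~\ref{lem:structure} is complete. \qed

\end{document}
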